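\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\Pi^{\circ,m}}
\newcommand{\lc}{\operatorname{LC}_n}
\newcommand{\lyz}{\langle f\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dbm}{d_{\mathrm{BM}}}

\begin{document}

\title[Sharp stability of the $m$th-order Zhang inequality]{Sharp Stability of the Higher-Order Zhang Inequality for Log-concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langharst, Mar\'in Sola and Ulivelli proved an $m$th-order Zhang projection inequality for log-concave functions. We strengthen it in two ways. First, a sharp reverse affine Sobolev inequality gives the best constant for every prescribed LYZ body. Combined with a theorem of Li and Huang, it also gives the sharp first-order inequality for even functions. Second, we show that a function with small deficit $\delta$ lies below an extremal function whose integral is larger by a factor of at most $1+\delta/m+O(n\delta^2/m)$. Both the linear rate and the coefficient $1/m$ are optimal, for every order $m$ and every dimension $n\geq2$. For convex bodies we also obtain stability in the Banach--Mazur distance, with the optimal exponent $1/(n-1)$.
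\end{abstract}

\maketitle

\section{Introduction}

Zhang's projection inequality says that, among convex bodies of a given volume, simplices have the polar projection bodies of least volume. It has been extended to higher orders and to log-concave functions. The subject of this work is the gap between the two sides of these inequalities.

Throughout, $n\geq2$ and $m\in\N$. We write $|K|$ for the volume of a set in its ambient space. The support function and the surface area measure of a convex body $K$ are $h_K$ and $S_K$, and its gauge, when $o\in K$, is $\|\cdot\|_K$. All simplices are $n$-dimensional. The letters $c,C$ denote positive absolute constants whose values may change from line to line.

\subsection{Zhang's inequality and its higher-order extensions.}
For $\bar x=(x_1,\dots,x_m)\in\R^{nm}$, let $C_{\bar x}=\conv\{o,x_1,\dots,x_m\}$. Building on Schneider's work \cite{Sch70}, Haddad, Langharst, Putterman, Roysdon and Ye \cite{HLPRY} defined the $m$th-order polar projection body of a convex body $K\subset\R^n$ by
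\[
\|\bar x\|_{\PP K}=\int_{\mathbb S^{n-1}}h_{C_{-\bar x}}\dd S_K .
\]
We normalize its volume by setting
\[
Z_m(K)=\frac{(nm)!}{c_{n,m}}\,|K|^{m(n-1)}\,|\PP K|,
\qquad c_{n,m}=\frac{(n+nm)!}{n!\,n^{nm}} .
\]
This is an affine invariant. It was shown in \cite{HLPRY} that
\begin{equation}\label{eq:bodies}
Z_m(K)\geq1,
\end{equation}
with equality precisely for simplices. The case $m=1$ is due to Zhang \cite{Zh}.

Let $\lc$ be the class of upper semi-continuous, log-concave functions on $\R^n$ with finite, positive integral. The asymmetric LYZ body $\lyz$ of $f\in\lc$, named after Lutwak, Yang and Zhang \cite{LYZ}, is the convex body with centroid $o$ such that
\begin{equation}\label{eq:LYZ}
S_{\lyz}=\int_0^{\|f\|_\infty}S_{\{f\geq t\}}\dd t;
\end{equation}
see \cite[Section 2.1]{LMU}. With $x_0=o$, the $m$th-order covariogram of $f$ is
\[
g_{f,m}(\bar x)=\int_{\R^n}\min_{0\leq i\leq m}f(y-x_i)\dd y .
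\]

\begin{definition}
A function is \emph{conical} if it has the form $x\mapsto Ae^{-\|x-x'\|_K}$, where $A>0$, $x'\in\R^n$ and $K$ is a convex body containing the origin. It is \emph{simplicial} if, moreover, $K$ is a simplex.
\end{definition}

Langharst, Mar\'in Sola and Ulivelli \cite[Theorem 1.3]{LMU} proved that
\begin{equation}\label{eq:LMU}
Z_m(f):=\frac{(nm)!\,\|f\|_1^{nm+1}\,|\PP\lyz|}{\int_{\R^{nm}}g_{f,m}(\bar x)\dd\bar x}\geq1,
\end{equation}
with equality precisely for simplicial functions. The case $m=1$ is due to Alonso-Guti\'errez, Bernu\'es and Gonz\'alez Merino \cite{ABG}. For that case there are now also $s$-concave \cite{BC} and discrete \cite{AS} versions.

\subsection{A reverse affine Sobolev inequality.}
The Sobolev inequality for the optimal norm \cite{LYZ} bounds the volume of the LYZ body from below. Our first result bounds it from above.

\begin{theorem}\label{t:sobolev}
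Fix $n\geq2$ and $m\in\N$. Let $f\in\lc$. Then
\[
|\lyz|^{m(n-1)}\int_{\R^{nm}}g_{f,m}(\bar x)\dd\bar x\leq c_{n,m}\|f\|_1^{nm+1}.
\]
Equivalently,
\[
Z_m(f)\geq Z_m(\lyz).
\]
Equality holds if and only if $f$ is conical.
\end{theorem}

In view of \eqref{eq:bodies}, this implies \eqref{eq:LMU}, and it is strictly stronger whenever $\lyz$ is not a simplex. Every convex body is a translate of the LYZ body of a conical function. Hence Theorem~\ref{t:sobolev} gives the best constant in \eqref{eq:LMU} for each prescribed LYZ body, and it transfers refinements of \eqref{eq:bodies} to functions.

One such refinement is the Makai--Martini conjecture, recently proved by Li and Huang \cite[Theorem 1.1]{LH}: every centrally symmetric convex body satisfies
\begin{equation}\label{eq:LH}
|K|^{n-1}|\Pi^{\circ,1}K|\geq\frac{2^n}{n!},
\end{equation}
with equality precisely for parallelotopes. We use \eqref{eq:LH} only in the second part of the following corollary.

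\begin{corollary}\label{c:even}
Fix $n\geq2$. Let $f\in\lc$. Then $Z_1(f)\leq Z_2(f)\leq\cdots$. If $f$ is even, then
\[
Z_1(f)\geq\frac{(2n)^n\,n!}{(2n)!},
\]
with equality if and only if $f=\|f\|_\infty e^{-\|\cdot\|_K}$ for an origin-symmetric parallelotope $K$.
\end{corollary}

For even functions, this improves \eqref{eq:LMU} by a factor of order $(e/2)^n$ for every $m$.

\subsection{Stability.}
Our main result is a quantitative form of \eqref{eq:LMU}. We know of no earlier stability estimate for this inequality, even when $m=1$.

\begin{theorem}[Sharp stability for log-concave functions]\label{t:main}
There are absolute constants $c,C>0$ with the following property. Fix $n\geq2$ and $m\in\N$. Let $f\in\lc$ satisfy $\delta:=Z_m(f)-1\leq c/n$. Then there is a simplicial function $\tilde f\geq f$ such that
\[
\|\tilde f-f\|_1\leq\frac{\delta}{m}\,(1+Cn\delta)\,\|f\|_1 .
\]
\end{theorem}

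The $L^1$ distance from $f$ to the class of simplicial functions never exceeds $\|f\|_1$. By the theorem, it is therefore at most $Cn\delta\|f\|_1$, with no restriction on $\delta$.

For convex bodies and $m=1$, B\"or\"oczky \cite{Bo} proved that \eqref{eq:bodies} is stable in the Banach--Mazur distance $\dbm$. As far as we know, the best available exponent was $1/n$. For the companion $m$th-order Rogers--Shephard inequality, stability of optimal order was recently obtained by Brandenberg, Gonz\'alez Merino and Grundbacher \cite{BGG}. We prove the following, where $\Delta$ denotes a fixed simplex.

\begin{theorem}\label{t:bodies}
Fix $n\geq2$ and $m\in\N$. Let $K\subset\R^n$ be a convex body and $\delta=Z_m(K)-1$.
\begin{enumerate}
\item[(a)] If $(2n+1)\delta<1$, then there is a simplex $T\supseteq K$ with
\[
\frac{|T\setminus K|}{|T|}\leq\frac{\delta}{m\,(1-(2n+1)\delta)} .
\]
\item[(b)] If $300\,n\,\delta^{\frac1{n-1}}<1$, then
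\[
\dbm(K,\Delta)\leq\Big(1-300\,n\,\delta^{\frac1{n-1}}\Big)^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proposition}\label{p:optimal}
Fix $n\geq2$ and $m\in\N$. In Theorems~\ref{t:main} and \ref{t:bodies}(a), the coefficient $1/m$ cannot be replaced by a smaller one. In Theorem~\ref{t:bodies}(b), the exponent $1/(n-1)$ cannot be replaced by a larger one. This remains so if all other constants may depend on $n$ and $m$.
\end{proposition}

Two questions are left open. We do not know whether the range $\delta\leq c/n$ in Theorem~\ref{t:main} can be enlarged to $\delta\leq c$. Nor do we determine the best constant for even functions when $m\geq2$. Theorem~\ref{t:sobolev} reduces the latter problem to symmetric convex bodies.

The proof of \eqref{eq:LMU} in \cite{LMU} rests on the log-concavity of the covariogram. We use instead a random polytope whose facet normals are taken from those of $K$. It is the zero cell of a Poisson hyperplane process, except that the directional distribution need not be even. The moment formula for the volume of such a cell and its relation to polar projection bodies are classical \cite[Section 10.4]{SW}. Random hyperplanes were applied to a reverse affine inequality by Reisner \cite{Re}, and the role of Minkowski's inequality for the shape of the cell is known from Hug, Reitzner and Schneider \cite{HRS}. Here we write $Z_m(K)$ exactly as a product of averages of the ratio in Minkowski's inequality. We then show that the cell is very likely to be a simplex when this product is close to $1$.

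\medskip

Section~\ref{sec:prelim} collects the facts that we need on mixed volumes and log-concave functions. Section~\ref{sec:random} studies the random polytope, and Section~\ref{sec:bodies} proves Theorem~\ref{t:bodies} and Proposition~\ref{p:optimal}. Section~\ref{sec:functions} contains the proofs of Theorem~\ref{t:sobolev}, Corollary~\ref{c:even} and Theorem~\ref{t:main}. A one-dimensional estimate is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed volumes and simplices.}
Our reference is \cite{Sch}. The mixed volume $V_1(K,L)=\frac1n\int h_L\dd S_K$ is continuous, translation invariant and monotone in each argument. Since $\|\bar x\|_{\PP K}=nV_1(K,C_{-\bar x})$, the functional $Z_m$ is continuous on convex bodies. Minkowski's inequality states that
\begin{equation}\label{eq:mink}
V_1(K,L)\geq|K|^{\frac{n-1}n}|L|^{\frac1n},
\end{equation}
with equality for convex bodies precisely when they are homothetic. By the Aleksandrov--Fenchel inequality, the mixed volumes $V(L[n-k],K[k])$ form a log-concave sequence in $k$. Comparing $k=0,1,n-1$ gives
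\begin{equation}\label{eq:AF}
V_1(K,L)\leq V_1(L,K)^{n-1}\qquad\text{if }|L|=1 .
\end{equation}

Let $T$ be a simplex with outer unit normals $u_0,\dots,u_n$ and facet areas $\sigma_0,\dots,\sigma_n$. If $\sum_i\sigma_ih_i\geq0$, then
\begin{equation}\label{eq:simplex}
\{x:\langle x,u_i\rangle\leq h_i\text{ for all }i\}\quad\text{is a translate of}\quad\frac{\sum_i\sigma_ih_i}{n|T|}\,T;
\end{equation}
otherwise this set is empty. A simplex is \emph{circumscribed} about $L$ if it contains $L$ and all its facets meet $L$. By \eqref{eq:simplex}, the circumscribed simplex with the same normals as $T$ is a translate of $(V_1(T,L)/|T|)\,T$.

Recall that $\dbm(K,\Delta)$ is the least $\mu\geq1$ for which $T\subseteq K\subseteq x+\mu T$ for some simplex $T$ and some $x\in\R^n$.

\begin{lemma}\label{l:corners}
Let the simplex $T$ be circumscribed about the convex body $K$. Let $1-d_i$ be the maximum over $K$ of the $i$th barycentric coordinate of $T$, and let $d=\max_id_i$. Then:
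\begin{enumerate}
\item[(a)] $V_1(T,-K)=\big(n-\sum_id_i\big)|T|$;
\item[(b)] $|K|\leq(1-d^n)|T|$, and
\[
V_1(K,-K)\leq(1-d^{n-1})V_1(T,-K)+d^{n-1}|T|;
\]
\item[(c)] if $(n+1)d<1$, then $\dbm(K,\Delta)\leq(1-(n+1)d)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_i$ be the vertex opposite the facet with normal $u_i$. The width of $T$ in the direction $u_i$ is $n|T|/\sigma_i$, so
\begin{equation}\label{eq:width}
\tfrac1n\sigma_i\big(h_K(u_i)+h_K(-u_i)\big)=(1-d_i)|T| .
\end{equation}
Summing over $i$ and using $V_1(T,K)=|T|$ gives (a).

Choose $i$ with $d_i=d$. Then $K$ lies in the body $T'$ obtained from $T$ by cutting off the corner $(1-d)v_i+dT$. We have $|T'|=(1-d^n)|T|$, and
\begin{equation}\label{eq:cut}
\int h\dd S_{T'}=(1-d^{n-1})\int h\dd S_T+d^{n-1}\sigma_i\big(h(u_i)+h(-u_i)\big)
\end{equation}
for every function $h$ on the sphere. Now (b) follows from monotonicity and \eqref{eq:width}.

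For (c), put the centroid of $T$ at the origin, so that $-T\subseteq nT$. Given a direction $u$, choose $i$ with $h_T(u)=\langle v_i,u\rangle$. Since $K$ meets $(1-d)v_i+dT$,
\[
h_K(u)\geq(1-d)h_T(u)-d\,h_T(-u)\geq(1-(n+1)d)\,h_T(u).
\]
Thus $(1-(n+1)d)T\subseteq K\subseteq T$.
\end{proof}

\subsection{Level sets of log-concave functions.}
Let $f=e^{-\varphi}\in\lc$ and $t_0=\min\varphi$. For $t\geq t_0$, put $K_t=\{\varphi\leq t\}$ and $v(t)=|K_t|$. The sets $K_t$ are compact and convex, have interior points when $t>t_0$, and satisfy
\begin{equation}\label{eq:concave}
(1-\alpha)K_t+\alpha K_{t'}\subseteq K_{(1-\alpha)t+\alpha t'},\qquad0\leq\alpha\leq1 .
\end{equation}
Hence $t\mapsto h_{K_t}(u)$ and, by the Brunn--Minkowski inequality, $v^{1/n}$ are concave. They are also continuous and non-decreasing on $[t_0,\infty)$. The layer-cake formula and \eqref{eq:LYZ} give
\begin{equation}\label{eq:layers}
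\begin{gathered}
\|f\|_1=\int_{t_0}^\infty v(t)e^{-t}\dd t,\qquad
\int_{\R^{nm}}g_{f,m}=\int_{t_0}^\infty v(t)^{m+1}e^{-t}\dd t,\\
S_{\lyz}=\int_{t_0}^\infty S_{K_t}\,e^{-t}\dd t .
\end{gathered}
\end{equation}
The ratio $Z_m(f)$ does not change when $f$ is multiplied by a positive constant, translated or dilated. For $f=e^{-\|\cdot\|_K}$, the three quantities in \eqref{eq:layers} are $n!|K|$, $(n+nm)!|K|^{m+1}$ and $(n-1)!S_K$. Therefore
\begin{equation}\label{eq:conical}
Z_m(f)=Z_m(\lyz)=Z_m(K)\qquad\text{for }f=Ae^{-\|\cdot-x'\|_K}.
\end{equation}

Finally, we use a classical moment inequality; see Borell \cite{Bor} and also \cite{FLM}.

\begin{proposition}\label{p:borell}
Let $\psi:(0,\infty)\to[0,\infty)$ be log-concave, with finite, positive integral. Then $k\mapsto\frac1{\Gamma(k)}\int_0^\infty r^{k-1}\psi(r)\dd r$ is log-concave on $[1,\infty)$.
\end{proposition}

\section{Random polytopes associated with convex bodies}\label{sec:random}

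In this section, $K$ is a polytope of volume $1$ with outer unit facet normals $u_1,\dots,u_N$ and facet areas $a=(a_1,\dots,a_N)$. For $h\in\R^N$, let
\[
P(h)=\{x\in\R^n:\langle x,u_i\rangle\leq h_i,\ 1\leq i\leq N\}.
\]
Let $H_1,\dots,H_N$ be independent random variables with $\Pb(H_i\geq t)=e^{-a_it}$ for $t\geq0$, and define
\[
P=P(H),\qquad\rho=|P|^{1/n},\qquad\hat P=P/\rho,\qquad\lambda=V_1(\hat P,K).
\]
By \eqref{eq:mink}, $\lambda\geq1$. For an integer $j\geq0$, let $\Pb_j$ be the probability measure with density $\rho^j/\E\rho^j$ with respect to $\Pb$, and let $\E_j$ be its expectation. Set
\[
z_j=\frac{n\,\E_j\rho}{n+j+1}=\frac{n}{n+j+1}\cdot\frac{\E\rho^{j+1}}{\E\rho^j}.
\]

\subsection{A product formula.}

\begin{lemma}\label{l:product}
For every $j\geq0$ and every convex body $L$,
\begin{equation}\label{eq:mean}
\E_jV_1(\hat P,L)=z_jV_1(K,L).
\end{equation}
In particular, $z_j=\E_j\lambda\geq1$. Moreover,
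\begin{equation}\label{eq:product}
Z_m(K)=z_0z_1\cdots z_{nm-1}.
\end{equation}
\end{lemma}

\begin{proof}
The probability that $x_1,\dots,x_m\in P$ is $\exp(-\sum_ia_ih_{C_{\bar x}}(u_i))$. Integrating over $\bar x$ gives
\[
\E\rho^{nm}=\int_{\R^{nm}}e^{-\|-\bar x\|_{\PP K}}\dd\bar x=(nm)!\,|\PP K| .
\]
The product in \eqref{eq:product} telescopes to $\E\rho^{nm}/c_{n,m}$, which proves that formula.

To prove \eqref{eq:mean}, let $W=\{(\langle x,u_i\rangle)_{i=1}^N:x\in\R^n\}$. Adding an element of $W$ to $h$ translates $P(h)$. It leaves $\langle a,h\rangle$ unchanged, because $\sum_ia_iu_i=o$. The vectors with non-negative coordinates in the class $h+W$ correspond to the points $x\in-P(h)$. By Fubini's theorem, there is therefore a normalization of Lebesgue measure on $\R^N/W$ such that
\begin{equation}\label{eq:quotient}
\E G(P)=\int_{\R^N/W}G(P(h))\,|P(h)|\,e^{-\langle a,h\rangle}\dd h
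\end{equation}
for every measurable, translation invariant $G\geq0$.

Let $\beta=(n+j+1)/n>1$. For $t\geq0$, a change of variables gives
\[
\int_{\R^N/W}|P(h-te_i)|^\beta e^{-\langle a,h\rangle}\dd h
=e^{-a_it}\int_{\R^N/W}|P(h)|^\beta e^{-\langle a,h\rangle}\dd h .
\]
We differentiate at $t=0^+$. When $|P(h)|>0$, the derivative of $|P(h-te_i)|$ is $-S_{P(h)}(\{u_i\})$, and the difference quotients are bounded in absolute value by the surface area of $P(h)$. Such a class $h$ has a non-negative representative. Hence its norm and the diameter of $P(h)$ are at most a constant multiple of $\langle a,h\rangle$, with a constant depending on $K$. Dominated convergence thus applies, and \eqref{eq:quotient} turns the result into
\[
\beta\,\E\big[|P|^{\beta-2}S_P(\{u_i\})\big]=a_i\,\E|P|^{\beta-1}.
\]
Since $|P|^{\beta-2}S_P=\rho^jS_{\hat P}$ and $|P|^{\beta-1}=\rho^{j+1}$, this says that $\E_jS_{\hat P}=z_jS_K$. Integrating $h_L/n$ gives \eqref{eq:mean}.
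\end{proof}

By approximation, \eqref{eq:product} shows that
\begin{equation}\label{eq:monotone}
1\leq Z_1(L)\leq Z_2(L)\leq\cdots\qquad\text{for every convex body }L.
\end{equation}

\subsection{The number of facets.}
Let $\mathcal A$ be the event that $P$ is a simplex. The scaling argument in the next proof is the one behind Miles' complementary theorem \cite{Mi}.

\begin{lemma}\label{l:facets}
For every $j\geq0$,
\[
\Pb_j(\mathcal A^c)\leq n(n+j+2)(z_j-1).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the number of facets of $P$, and let
\[
X(P)=nV_1(K,P)=\sum_{i=1}^Na_ih_P(u_i).
\]
For $J\subseteq\{1,\dots,N\}$ and $h\in(0,\infty)^J$, put $P_J(h)=\{x:\langle x,u_i\rangle\leq h_i,\ i\in J\}$. Let $\Omega_J$ be the cone of those $h$ for which $P_J(h)$ is bounded and has $\#J$ facets.

The facet normals of $P$ are exactly the $u_i$ with $i\in J$ if and only if $H_J:=(H_i)_{i\in J}\in\Omega_J$ and $H_i\geq h_{P_J(H_J)}(u_i)$ for all $i\notin J$. In that case $P=P_J(H_J)$. Integrating out the $H_i$ with $i\notin J$, we obtain, for measurable $G\geq0$,
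\[
\E G(P)=\sum_J\Big(\prod_{i\in J}a_i\Big)\int_{\Omega_J}G(P_J(h))\,e^{-X(P_J(h))}\dd h .
\]
The functional $X$ is homogeneous of degree $1$. If $G$ is homogeneous of degree $j$, polar coordinates in each $\Omega_J$ therefore give $\E[XG]=\E[(\nu+j)G]$.

Take $G=\rho^{j+1}/X$. By \eqref{eq:AF}, $X\leq n\rho\lambda^{n-1}$, so
\[
(n+j+1)z_j=n\,\E_j\rho\geq\E_j\big[(\nu+j)\lambda^{1-n}\big].
\]
We always have $\nu\geq n+1$, and $\nu\geq n+2$ on $\mathcal A^c$. Put $\varepsilon=z_j-1=\E_j(\lambda-1)$. Using $\lambda\geq1$ and $\lambda^{1-n}\geq1-(n-1)(\lambda-1)$, we find
\[
(n+j+1)(1+\varepsilon)\geq(n+j+1)\big(1-(n-1)\varepsilon\big)+\Pb_j(\mathcal A^c)-(n-1)\varepsilon .
\]
The claim follows.
\end{proof}

Now let $\delta=Z_m(K)-1$. By \eqref{eq:product}, some $j\leq nm-1$ has $z_j\leq(1+\delta)^{1/(nm)}$. Since $(n+nm+1)/m\leq2n+1$, this index satisfies
\begin{equation}\label{eq:good}
z_j\leq1+\frac{\delta}{nm}
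\qquad\text{and}\qquad
\Pb_j(\mathcal A)\geq1-(2n+1)\delta .
\end{equation}

\section{The geometric setting: stability for convex bodies}\label{sec:bodies}

\subsection{Circumscribed simplices.}
The application to functions requires a statement about two bodies.

\begin{proposition}\label{p:two}
Let $K,L\subset\R^n$ be convex bodies with $|K|=1$, and suppose that $\delta=Z_m(K)-1$ satisfies $(2n+1)\delta<1$. If $T$ is a simplex of least volume containing $L$, then
\[
|T|^{\frac1n}-|L|^{\frac1n}\leq\frac{\big(1+\frac\delta{nm}\big)V_1(K,L)-|L|^{\frac1n}}{1-(2n+1)\delta}.
\]
\end{proposition}

\begin{proof}
By continuity, we may assume that $K$ is a polytope. Choose $j$ as in \eqref{eq:good}. The random variable $V_1(\hat P,L)-|L|^{1/n}$ is non-negative by \eqref{eq:mink}. By \eqref{eq:mean}, its $\Pb_j$-expectation is at most the numerator above. On $\mathcal A$, a translate of the simplex $V_1(\hat P,L)\hat P$ contains $L$, so the variable is at least $|T|^{1/n}-|L|^{1/n}$ there. The lower bound for $\Pb_j(\mathcal A)$ completes the proof.
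\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bodies}]
We may assume that $|K|=1$. Part (a) follows from Proposition~\ref{p:two} with $L=K$, since $1-|T|^{-1}\leq n(|T|^{1/n}-1)$.

For (b), we may assume by continuity that $K$ is a polytope. The hypothesis $\delta<(300n)^{1-n}$ implies
\[
(2n+1)\delta\leq\tfrac12\qquad\text{and}\qquad\xi:=7n\delta\leq6^{-n}.
\]
Choose $j$ as in \eqref{eq:good}. On $\mathcal A$, let $T$ be the translate of $\lambda\hat P$ circumscribed about $K$, and set
\[
Y=\frac{V_1(\hat P,-K)}{V_1(K,-K)}-\lambda^{1-n}
=\lambda^{1-n}\Big(\frac{V_1(T,-K)}{V_1(K,-K)}-1\Big)\geq0 .
\]
By \eqref{eq:mean} and \eqref{eq:good},
\[
\E_j[Y\mathbf 1_{\mathcal A}]\leq z_j-\Pb_j(\mathcal A)+(n-1)(z_j-1)\leq(2n+2)\delta .
\]
Also, $\E_j(1-\lambda^{-n})\leq n(z_j-1)\leq\delta$. Since $\Pb_j(\mathcal A)\geq1/2$, some outcome in $\mathcal A$ satisfies
\[
Y+(1-\lambda^{-n})\leq2(2n+3)\delta\leq\xi .
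\]

Fix this outcome and apply Lemma~\ref{l:corners} to $T$, whose volume is $\lambda^n$. The first inequality in part (b) of the lemma gives $d^n\leq\xi$, so $d\leq1/6$. Part (a) then gives $V_1(T,-K)\geq\frac32|T|$. By the second inequality in part (b),
\[
\frac{d^{n-1}}3\leq1-\frac{V_1(K,-K)}{V_1(T,-K)}\leq\lambda^{n-1}Y\leq\frac\xi{1-\xi}.
\]
Thus $d^{n-1}\leq28n\delta$, and so $d\leq56\,\delta^{1/(n-1)}$. We conclude by Lemma~\ref{l:corners}(c).
\end{proof}

\subsection{Optimality.}

\begin{proof}[Proof of Proposition~\ref{p:optimal}]
Let $\Delta=\conv\{v_0,\dots,v_n\}$ with $v_0=o$, and let $t\to0^+$. In this proof the implied constants may depend on $n$ and $m$.

\emph{The coefficient.} Let $K$ be the convex hull of $\Delta$ and the point
\[
p=\frac{1+t}n\sum_{i=1}^nv_i-tv_0 .
\]
Then $\Delta\subseteq K\subseteq(1+t)\Delta$ and $|K|=(1+t)|\Delta|$. By monotonicity, $\PP K\subseteq\PP\Delta$, so
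\[
\delta=Z_m(K)-1\leq(1+t)^{m(n-1)}-1=m(n-1)t+O(t^2).
\]

Let $T$ be a simplex of least volume containing $K$, and let $M_{ik}$ be the $k$th barycentric coordinate of $v_i$ with respect to $T$. The rows of $M$ are probability vectors, and $|\det M|=|\Delta|/|T|\geq(1+t)^{-n}$. By Hadamard's inequality each row has Euclidean norm $1-O(t)$, and hence lies within $O(t)$ of a coordinate vector. These coordinate vectors are distinct, as $|\det M|$ is close to $1$. After relabelling the vertices of $T$, we have $M=I+O(t)$.

Since $p\in T$, we have $\frac{1+t}n\sum_{i\geq1}M_{i0}\geq tM_{00}$. As $1-M_{ii}\geq M_{i0}$ for $i\geq1$,
\[
\det M=1-\sum_{i=0}^n(1-M_{ii})+O(t^2)\leq1-nt+O(t^2).
\]
Therefore $|T\setminus K|/|T|\geq(n-1)t+O(t^2)$. Comparing with the bound for $\delta$ settles the case of Theorem~\ref{t:bodies}(a).

For Theorem~\ref{t:main}, take $f=e^{-\|\cdot\|_K}$, which has the same deficit by \eqref{eq:conical}. Suppose that $\tilde f=Ae^{-\|\cdot-x'\|_{T'}}\geq f$ is simplicial. Then $A\geq1$ and $sK\subseteq x'+(s+\log A)T'$ for all $s>0$. Letting $s\to\infty$ gives $K\subseteq T'$. Hence $\|\tilde f\|_1/\|f\|_1\geq|T|/|K|$, and the same lower bound applies.

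\emph{The exponent.} Now let $K$ be $\Delta$ with the corner $t\Delta$ cut off. By \eqref{eq:cut}, $S_K\geq(1-t^{n-1})S_\Delta$, and so
\[
Z_m(K)\leq(1-t^{n-1})^{-nm}=1+O(t^{n-1}).
\]
Suppose that $T\subseteq K\subseteq x+\mu T$ for a simplex $T$. Monotonicity and Lemma~\ref{l:corners}(a) give
\[
n\mu^{-n}=\frac{V_1(T,-T)}{\mu^n|T|}\leq\frac{V_1(\Delta,-K)}{|K|}=\frac{n-t}{1-t^n}.
\]
Hence $\dbm(K,\Delta)\geq1+t/n^2+O(t^2)$.
\end{proof}

\section{The functional setting}\label{sec:functions}

Let $f\in\lc$. Replacing $f$ by $Af(b\,\cdot)$ with suitable $A,b>0$, we assume throughout this section and the appendix that
\[
\|f\|_1=1\qquad\text{and}\qquad|K|=1,\quad\text{where }K=\lyz .
\]
This affects none of the statements to be proved. With the notation of \eqref{eq:layers}, let
\[
\tau=\int_{t_0}^\infty t\,v(t)e^{-t}\dd t-(n+1).
\]
For $s\geq s_0:=t_0-\tau$, put $L_s=K_{\tau+s}$ and $w(s)=n|L_s|^{1/n}$.

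\subsection{The volume of the LYZ body.}
The next lemma is closely related to the formula of Colesanti and Fragal\`a \cite{CF} for the first variation of the total mass of $f$ in the direction of $f$ itself.

\begin{lemma}\label{l:level}
For every $s\geq s_0$, one has $w(s)\leq nV_1(K,L_s)\leq s$.
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:mink}. For the second, let $t'=\tau+s$. By \eqref{eq:concave}, for $t>t_0$ and $\varepsilon>0$,
\[
|K_t+\varepsilon K_{t'}|\leq(1+\varepsilon)^n\,v\Big(\frac{t+\varepsilon t'}{1+\varepsilon}\Big).
\]
The two sides agree at $\varepsilon=0$. Thus, wherever $v$ is differentiable,
\[
nV_1(K_t,K_{t'})\leq nv(t)+(t'-t)v'(t).
\]
The function $v$ is locally absolutely continuous on $[t_0,\infty)$ and grows at most polynomially. We multiply by $e^{-t}$, integrate, and use \eqref{eq:layers} and integration by parts:
\[
nV_1(K,K_{t'})\leq\int_{t_0}^\infty(n+1+t'-t)v(t)e^{-t}\dd t-(t'-t_0)v(t_0)e^{-t_0}.
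\]
The integral equals $t'-\tau=s$, and the subtracted term is non-negative.
\end{proof}

We now pass to the inverse of $w$. For $r>0$ and $k\in\N$, define
\begin{gather*}
\phi(r)=\inf\{s\geq s_0:w(s)\geq r\},\qquad\chi(r)=\phi(r)-r,\qquad F=e^{-\chi},\\
\gamma_k(r)=\frac{r^{k-1}e^{-r}}{(k-1)!},\qquad I_k=\int_0^\infty F\gamma_k\dd r .
\end{gather*}
The function $\phi$ is convex, non-decreasing and finite near $0$. Where $\phi=\infty$, we set $F=\chi F=0$. Lemma~\ref{l:level} gives $\chi\geq0$, and hence $0<I_k\leq1$.

Since $w(s)\geq r$ if and only if $s\geq\phi(r)$, Fubini's theorem yields $\int_{s_0}^\infty w^ke^{-s}\dd s=k!\,I_k$. The first two formulas in \eqref{eq:layers} become
\begin{equation}\label{eq:mass}
e^{-\tau}\frac{n!}{n^n}\,I_n=1,\qquad\int_{\R^{nm}}g_{f,m}=c_{n,m}\frac{I_{n+nm}}{I_n}.
\end{equation}
Consequently,
\begin{equation}\label{eq:factor}
Z_m(f)=Z_m(K)\,\frac{I_n}{I_{n+nm}} .
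\end{equation}

By the choice of $\tau$, we have $\int_{s_0}^\infty(s-n-1)w^ne^{-s}\dd s=0$. Another application of Fubini's theorem rewrites this as $\int_0^\infty(\phi-n)F\gamma_n\dd r=0$. As $r\gamma_n=n\gamma_{n+1}$, we arrive at
\begin{equation}\label{eq:kappa}
\kappa:=n(I_n-I_{n+1})=\int_0^\infty\chi F\gamma_n\dd r\geq0 .
\end{equation}
The sequence $(I_k)$ is log-concave, by Proposition~\ref{p:borell} applied to $e^{-\phi}$. So \eqref{eq:kappa} implies
\begin{equation}\label{eq:decreasing}
I_n\geq I_{n+1}\geq I_{n+2}\geq\cdots .
\end{equation}
The following quantitative complement is proved in the appendix.

\begin{lemma}\label{l:technical}
Define $\theta\geq0$ by $I_n=(1+m\theta)I_{n+nm}$. If $\theta\leq c/\sqrt n$, then
\[
1-I_n\leq\theta+C\theta^2
\qquad\text{and}\qquad
\chi\leq C\theta\ \text{ on }\ [n-\tfrac32,\,n+1].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:sobolev}]
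The inequality follows from \eqref{eq:factor} and \eqref{eq:decreasing}. Conical functions give equality by \eqref{eq:conical}.

Conversely, equality means that $\theta=0$. Then $I_n=1$ by Lemma~\ref{l:technical}, so $\chi\equiv0$. This means that $s_0=0$ and $w(s)=s$. By Lemma~\ref{l:level} and the equality case of \eqref{eq:mink}, for each $s>0$ we have $L_s=y(s)+\frac snK$ with some $y(s)\in\R^n$. For every $u$, both $h_{L_s}(u)$ and $h_{L_s}(-u)$ are concave in $s$, so $y$ is affine. Thus $L_s=x'+sK'$ for a point $x'$ and a translate $K'$ of $K/n$. These sets increase with $s$, so $o\in K'$. Hence $f=e^{-\tau}e^{-\|\cdot-x'\|_{K'}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:even}]
Both factors in \eqref{eq:factor} are non-decreasing in $m$, by \eqref{eq:monotone} and \eqref{eq:decreasing}. If $f$ is even, then $S_K$ is even, so $K$ is symmetric. Theorem~\ref{t:sobolev} and \eqref{eq:LH} give $Z_1(f)\geq Z_1(K)\geq2^n/c_{n,1}$, which is the stated bound. Equality holds precisely when $f=Ae^{-\|\cdot-x'\|_{K'}}$ for a parallelotope $K'$. Such a function is even precisely when $x'=o$ and $K'=-K'$.
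\end{proof}

\subsection{The simplicial majorant.}
We enclose the single level set $L_n$ in a simplex. We then move the facets of this simplex at constant speeds, so as to enclose all the other level sets.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\delta_K=Z_m(K)-1$ and $\varepsilon=\delta/m$. By \eqref{eq:factor}, $1+\delta=(1+\delta_K)(1+m\theta)$, and so
\begin{equation}\label{eq:split}
\frac{\delta_K}m+\theta\leq\varepsilon\leq\delta\leq\frac cn .
\end{equation}
If $c$ is small, Lemma~\ref{l:technical} applies. It gives $\phi(s-C\theta)\leq s$ for $n-1\leq s\leq n+1$. Hence $s_0\leq n-1$, and
\begin{equation}\label{eq:w}
w(s)\geq s-C\varepsilon\qquad\text{for }n-1\leq s\leq n+1 .
\end{equation}

Apply Proposition~\ref{p:two} to $K$ and $L_n$. Using $nV_1(K,L_n)\leq n$ from Lemma~\ref{l:level}, and then \eqref{eq:w}, we obtain a simplex $T\supseteq L_n$ with
\begin{equation}\label{eq:T}
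n|T|^{\frac1n}\leq w(n)+\frac{n+\delta_K/m-w(n)}{1-(2n+1)\delta_K}\leq n+\frac{\delta_K}m+Cn\delta\varepsilon .
\end{equation}

Let $u_0,\dots,u_n$ be the outer unit normals of $\hat T=T/|T|^{1/n}$, and let $\sigma_0,\dots,\sigma_n$ be its facet areas. The concave, non-decreasing function $s\mapsto h_{L_s}(u_i)$ has a supporting line $\alpha_is+\beta_i$ at $s=n$, with $\alpha_i\geq0$. Set
\[
T_s=\{x:\langle x,u_i\rangle\leq\alpha_is+\beta_i\text{ for all }i\},\qquad
\alpha=\sum_i\sigma_i\alpha_i,\qquad\beta=\sum_i\sigma_i\beta_i .
\]
Then $L_s\subseteq T_s$ for all $s\geq s_0$, and $T_n\subseteq T$. By \eqref{eq:simplex}, $T_s$ is a translate of $\frac{\alpha s+\beta}n\hat T$ whenever it is non-empty. In particular, $\alpha s+\beta\geq w(s)$ for $s\geq s_0$.

Let $y=\alpha n+\beta-n$. From \eqref{eq:T}, and from \eqref{eq:w} at $s=n$ and $s=n\pm1$, we get
\begin{equation}\label{eq:slope}
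-C\varepsilon\leq y\leq\frac{\delta_K}m+Cn\delta\varepsilon,
\qquad|\alpha-1|\leq y+C\varepsilon .
\end{equation}
Thus $|y|$ and $|\alpha-1|$ are at most $C\varepsilon$, and we may assume that $\alpha\geq1/2$.

For $s_*=-\beta/\alpha$, the set $T_{s_*}$ is a single point $x'$. All the defining inequalities are equalities there, since $\sum_i\sigma_iu_i=o$. It follows that, for $s\geq s_*$,
\[
T_s=x'+(s-s_*)T',\qquad T'=\{x:\langle x,u_i\rangle\leq\alpha_i\text{ for all }i\}.
\]
The simplex $T'$ contains the origin and has volume $(\alpha/n)^n$. Define
\[
\tilde f(x)=e^{-\tau-s_*}e^{-\|x-x'\|_{T'}} .
\]
This function is simplicial. For $s\geq s_0$ we have $\{\tilde f\geq e^{-\tau-s}\}=T_s\supseteq L_s$, so $\tilde f\geq f$. By \eqref{eq:mass}, $\|\tilde f\|_1=\alpha^ne^{\beta/\alpha}/I_n$. Lemma~\ref{l:technical}, \eqref{eq:slope} and \eqref{eq:split} now give
\begin{align*}
\log\|\tilde f\|_1
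&=-\log I_n+n\Big(\log\alpha+\frac1\alpha-1\Big)+\frac y\alpha\\
&\leq\theta+y+Cn\varepsilon^2
\leq\varepsilon+Cn\delta\varepsilon .
\end{align*}
Therefore $\|\tilde f-f\|_1=\|\tilde f\|_1-1\leq\varepsilon(1+Cn\delta)$.
\end{proof}

\appendix
\section{A technical proof}

\begin{proof}[Proof of Lemma~\ref{l:technical}]
All integrals are over $(0,\infty)$ unless limits are shown. Put
\[
\eta=1-I_n=\int(1-F)\gamma_n\dd r .
\]
Since $nm\geq2$, the log-concavity of $(I_k)$ gives, for $k=1,2$,
\[
\frac{I_{n+k}}{I_n}\geq(1+m\theta)^{-\frac k{nm}}\geq1-\frac{k\theta}n .
\]
With $\kappa$ as in \eqref{eq:kappa}, it follows that
\begin{equation}\label{eq:twosteps}
\kappa\leq\theta I_n\qquad\text{and}\qquad\frac n2(I_n-I_{n+2})\leq\theta .
\end{equation}

\emph{Step 1: $\eta\leq C\sqrt n\,\theta$.} The function $F$ is bounded, log-concave and positive near $0$. So there is $r_*\in[0,\infty]$ such that $F$ is non-decreasing on $(0,r_*)$ and the measure $\mathrm dF$ is non-positive elsewhere. Because $\phi$ is non-decreasing, $r\gamma_n(r)F(r)\leq n\int_0^rF\gamma_n\dd t$. Fubini's theorem and $\chi\geq0$ then give
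\[
\int_{(0,r_*)}r\gamma_n\dd F=\int_0^{r_*}r\gamma_nF\,(-\chi')\dd r\leq n\int_0^{r_*}\chi F\gamma_n\dd t\leq n\kappa .
\]
Integration by parts gives $\int r\gamma_n\dd F=-\int(n-r)F\gamma_n\dd r=-\kappa$. Hence
\begin{equation}\label{eq:variation}
\int r\gamma_n\,|\mathrm dF|\leq(2n+1)\kappa .
\end{equation}

The probability density $F\gamma_n/I_n$ has mean $\bar r=n-\kappa/I_n\in[n-\theta,n]$. By Jensen's inequality and \eqref{eq:kappa}, $\chi(\bar r)\leq\kappa/I_n\leq\theta$. By Stirling's formula, $\bar r\gamma_n(\bar r)\geq c\sqrt n$.

The probability density $x\mapsto e^x\gamma_n(e^x)$ is log-concave on $\R$. Therefore $(r\gamma_n(r))^{-1}\int_0^r\gamma_n$ is non-decreasing in $r$, and $(r\gamma_n(r))^{-1}\int_r^\infty\gamma_n$ is non-increasing. The first ratio for $r\leq\bar r$, and the second for $r\geq\bar r$, are thus at most $C/\sqrt n$. By Fubini's theorem and \eqref{eq:variation},
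\[
e^{-\theta}-I_n\leq\int|F(\bar r)-F|\,\gamma_n\dd r\leq\frac C{\sqrt n}\int r\gamma_n\,|\mathrm dF|\leq C\sqrt n\,\theta .
\]
This proves the claim of Step 1. By choosing the constant in the hypothesis small, we may now assume that $\eta$ is below any given absolute constant.

\emph{Step 2: $\chi$ is small near $n$.} Let $\sigma=\sqrt{n+1}$ and $\zeta=(r-n-1)/\sigma$. Consider the intervals
\[
J=\{r\geq\tfrac14:|\zeta|\leq3\}\quad\subset\quad J'=\{r\geq\tfrac18:|\zeta|\leq4\}.
\]
The endpoints of $J'$ are at distance at least $c\sigma$ from $J$. Each of the two components of $(0,\infty)\setminus J'$ has $\gamma_n$-measure at least $c$: these measures are positive for every $n$, and they have positive limits by the central limit theorem.

Let $r\in J'$. By convexity, $\chi\geq\chi(r)$ on $(0,r]$ or on $[r,\infty)$. Hence $\eta\geq c(1-e^{-\chi(r)})$. Since $\eta$ is small,
\begin{equation}\label{eq:bulk}
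0\leq\chi\leq C\eta\qquad\text{on }J'.
\end{equation}
So the one-sided derivatives of $\chi$ on $J$ are at most $C\eta/\sigma$ in absolute value.

Extend $\chi|_J$ to $(0,\infty)$ by supporting lines at the endpoints of $J$, and let $\psi$ be the positive part of this extension. Then $\psi$ is convex and Lipschitz, and
\[
\psi=\chi\ \text{ on }J,\qquad0\leq\psi\leq\chi,\qquad\psi\leq C\eta(1+|\zeta|).
\]

\emph{Step 3: the sharp bound.} Let
\[
Q=\frac{\zeta^2-1}2=\frac n2-r+\frac{r^2}{2(n+1)} .
\]
Then $Q\gamma_n=\frac n2(\gamma_n-2\gamma_{n+1}+\gamma_{n+2})=\frac n2\gamma_{n+2}''$. As $\psi$ is convex, two integrations by parts show that
\begin{equation}\label{eq:positive}
\int\psi Q\gamma_n\dd r\geq0 .
\end{equation}
For $t\geq0$, define $G_Q(t)=(1-e^{-t})(Q-1)+te^{-t}$, and put $G_Q(\infty)=Q-1$. By \eqref{eq:kappa},
\begin{equation}\label{eq:identity}
\begin{split}
\int G_Q(\chi)\gamma_n\dd r&=-\frac n2(I_n-2I_{n+1}+I_{n+2})-\eta+\kappa\\
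&=\frac n2(I_n-I_{n+2})-\eta .
\end{split}
\end{equation}

We claim that, at every $r>0$,
\begin{equation}\label{eq:pointwise}
G_Q(\chi)\geq\psi Q-\tfrac12\psi^2(|Q|+1).
\end{equation}
We have $G_Q(0)=0$ and $G_Q'(t)=e^{-t}(Q-t)\geq Q-t(|Q|+1)$. So $G_Q(\psi)$ is at least the right-hand side of \eqref{eq:pointwise}. This proves the claim on $J$, where $\chi=\psi$. Two cases remain.
\begin{itemize}
\item If $|\zeta|>3$, then $Q>4$. The function $G_Q$ first increases and then decreases, so $G_Q(\chi)\geq\min\{G_Q(\psi),Q-1\}$. Moreover, $Q-1\geq Q/2\geq Q(\psi-\psi^2/2)$.
\item If $|\zeta|\leq3$ and $r<1/4$, then $1/4\in J$ and $Q\geq3/4$. By the monotonicity of $\phi$ and \eqref{eq:bulk}, $\chi(r)\leq\phi(1/4)\leq1/4+C\eta\leq Q$. Since $G_Q$ increases on $[0,Q]$, we get $G_Q(\chi)\geq G_Q(\psi)$.
\end{itemize}
This proves \eqref{eq:pointwise}.

The fourth moment of $\zeta$ with respect to $\gamma_n$ is bounded uniformly in $n$. Integrating \eqref{eq:pointwise}, and using \eqref{eq:twosteps}, \eqref{eq:positive} and \eqref{eq:identity}, we obtain
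\[
\eta\leq\theta+\frac12\int\psi^2(|Q|+1)\gamma_n\dd r\leq\theta+C\eta^2 .
\]
As $\eta$ is small, this gives first $\eta\leq2\theta$ and then $\eta\leq\theta+C\theta^2$. Finally, $[n-\frac32,n+1]\subset J'$, so \eqref{eq:bulk} gives the bound on $\chi$.
\end{proof}

\end{document}
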